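\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=153mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
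\numberwithin{equation}{section}
\title[Prescribed torsion and large Tate--Shafarevich group]{Semistable
elliptic curves with prescribed torsion and large Tate--Shafarevich group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that $\Sha(E/\Q)[7]$ is unbounded among semistable elliptic
curves with a rational point of order seven. For each $r$ we obtain
$\gg_r X^{1/12}/(\log X)^3$ such curves of height at most $X$ with
$(\Z/7\Z)^r\subseteq\Sha(E/\Q)$. More generally, for each group $T$ in
Mazur's list and each prime $p$ dividing $|T|$, the group $\Sha(E/\Q)[p]$
is unbounded among semistable curves with torsion subgroup $T$. On fixed
Dirichlet characters in an isogeny Selmer group, the Cassels--Tate pairing
depends only on the primes at which the torsion point has singular
reduction and on finitely many fixed places. On $X_1(7)$ the former primes
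divide three linear forms. Choosing their Frobenius elements gives any
alternating matrix, with no information on the rank or on the cubic factor
of the discriminant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The torsion subgroup of an elliptic curve $E/\Q$ is one of the fifteen
groups
\[
 \Z/N\Z\quad(1\le N\le10\text{ or }N=12),\qquad
 \Z/2\Z\times\Z/2N\Z\quad(1\le N\le4),
\]
and each of them occurs \cite{Maz77}. Is $\Sha(E/\Q)$ still unbounded once
this group is fixed? With no condition on the torsion, $\Sha(E/\Q)[p]$ was
shown to be unbounded by Cassels for $p=3$ \cite{CasVI}, by B\"olling for
$p=2$ \cite{Bol} and by Fisher for $p=5$ \cite{Fis01}. Kramer \cite{Kra}
found semistable examples for $p=2$. Fisher also carried out the descent on
curves with a point of order seven, and Kloosterman and Schaefer \cite{KlS}
proved that the $7$-Selmer group can be arbitrarily large. Matsuno
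\cite{Mat} then obtained large $\Sha(E/\Q)[p]$ for $p=7$ and $13$. His
argument passes to quadratic twists, which preserve neither a point of odd
order nor semistability. We answer the question for all fifteen groups.

The height of $E$ means $\max(|c_4|^3,c_6^2)$ for a minimal model.

\begin{mainresult}\label{thm:main}
Let $T$ be one of the fifteen groups above. Let $p$ be any prime dividing
$|T|$, with $p=3$ if $T$ is trivial. For every $r\ge0$ there are infinitely
many semistable elliptic curves $E/\Q$, with distinct $j$-invariants, such
that
\[
 E(\Q)_{\rm tors}\simeq T,\qquad \dim_{\F_p}\Sha(E/\Q)[p]\ge r .
\]
For $T=\Z/7\Z$ and large $X$, the number of such curves of height at most
$X$ is
\[
 \gg_r\frac{X^{1/12}}{(\log X)^3}.
\]
\end{mainresult}

The exponent $1/12$ cannot be improved, because it is the exponent for all
curves with a point of order seven \cite{HS}. A semistable curve over $\Q$
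has no isogeny of prime degree greater than seven \cite{Maz78}. Thus
Kramer's theorem now holds at every prime at which a semistable curve can
have reducible $E[p]$. To our knowledge the case $p=7$ was open both for
semistable curves and for curves with a point of order seven. The theorem
gives a lower bound only. For $T=\Z/7\Z$ we do not determine the rank or the
whole $7$-primary group, and we make no claim about the isogenous curve.

\subsection*{Prescribing the pairing on fixed characters}
By a \emph{family} we mean an elliptic curve $\cE/\Q(t)$ with nonconstant
$j$-invariant and with good or multiplicative reduction at every point of
$\PP^1$. Write $E_t$ for a smooth fiber and $\Delta$ for the minimal
discriminant. For a section $P$ of prime order $p$, let
$\Sigma(P)\subset\PP^1(\overline\Q)$ be the set of points at which $P$
passes through the node of the Weierstrass fiber. The isogeny $\phi$ with
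kernel $\langle P\rangle$ has Selmer group
$\Sel_\phi(E_t/\Q)\subseteq H^1(\Q,\Z/p\Z)$, a space of Dirichlet
characters. Let $\Theta_t$ be the pullback to this space of the
Cassels--Tate pairing, with values in $\frac1p\Z/\Z\simeq\F_p$. By
\emph{local conditions} on $t$ we mean the requirement that $t$ lie in given
nonempty open subsets of $\PP^1(\Q_\ell)$ for finitely many primes $\ell$.

\begin{mainresult}\label{thm:realization}
Let $\cE$ be a family with a point $P\in\cE(\Q(t))$ of prime order $p$.
Suppose that $\Sigma(P)$ consists of $k$ rational points, and that
$p^2\nmid\ord_\theta\Delta$ for some $\theta\in\Sigma(P)$. Fix $n\ge1$ and
local conditions on $t$. There are independent characters
$x_1,\ldots,x_n\in H^1(\Q,\Z/p\Z)$ with the following property. For every
alternating $n\times n$ matrix $B$ over $\F_p$ and all large $Y$, there are
$\gg Y^2/(\log Y)^k$ points $t\in\PP^1(\Q)$ of height at most $Y$ which
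satisfy the local conditions and
\[
 x_i\in\Sel_\phi(E_t/\Q),\qquad \Theta_t(x_i,x_j)=B_{ij}
 \qquad(1\le i,j\le n).
\]
\end{mainresult}

When $B$ is nondegenerate, the span of the $x_i$ injects into
$\Sha(E_t/\Q)$. Nothing is assumed about the singular fibers outside
$\Sigma(P)$, and this is what admits the universal curve over $X_1(7)$. Its
discriminant is
\[
 t^7(t-1)^7(t^3-8t^2+5t+1),
\]
and $\Sigma(P)=\{0,1,\infty\}$. We do not know how many primes divide the
cubic factor, so we do not know the dimension of the Selmer group. Those
primes nevertheless contribute zero to every entry $\Theta_t(x_i,x_j)$.

\subsection*{Construction and earlier work}
Write $E'=E/\langle P\rangle$. The module $E'[p]$ is an extension of
$\Z/p\Z$ by $\mu_p$, with a class $\tau\in\Q^\times/\Q^{\times p}$. When
$\tau$ is trivial, the pairing is a sum of Hilbert symbols. This is the
setting of Kramer \cite{Kra} and Fisher \cite{Fis01,Fis03}. On $X_1(5)$ one
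reaches it by extracting a fifth root of $\tau$, which gives a cover of genus
zero. On $X_1(7)$ the corresponding cover has genus three and only finitely
many rational points. We therefore let $\tau$ vary, and express the pairing
as a sum of local invariants of $\tau\smile h_{ij}$, where
$dh_{ij}=x_i\smile x_j$.

The cochains $h_{ij}$ cut out a governing field, of the kind used by Smith
for $4$-Selmer groups \cite{Smi}. Wu and Zhu \cite{WZ} prescribe a whole
Cassels--Tate matrix on twists of the Fermat cubic by choosing one central
element in such a field and applying the theorem of Frei and Tinkov\'a
\cite{FT} on prime values of linear forms. We use their device in
Lemma~\ref{lem:group} and Section~\ref{sec:counting}. In their family every
bad prime is controlled. The additional ingredient here is
Proposition~\ref{prop:formula}, which holds in nonisotrivial families and
removes the uncontrolled bad primes from the sum.

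Sections~\ref{sec:descent}--\ref{sec:counting} prove
Theorem~\ref{thm:realization}. Section~\ref{sec:composite} treats families
with a point of composite order. A second isogeny is available there, and the
methods of Kramer and Fisher apply after a sieve. In
Section~\ref{sec:fifteen} we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Isogenies and the pairing}
For each place $v$ of $\Q$ fix a decomposition group $G_v\subset G_\Q$. All
cochains are continuous and written additively. Let $\phi\colon E\to E'$ be
an isogeny of prime degree $p$ over $\Q$, with dual $\widehat\phi$. Put
$M=E[\phi]$ and $M'=E'[\widehat\phi]$. There is an exact sequence
\begin{equation}\label{eq:extension}
 0\longrightarrow M'\longrightarrow E'[p]
 \xrightarrow{\ \widehat\phi\ }M\longrightarrow0,
\end{equation}
and a perfect pairing $M'\times M\to\mu_p$ given by
$(\phi w,y)\mapsto e_p(w,y)$ for $w\in E[p]$.

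A \emph{Kummer lift} at $v$ of a cocycle $x$ with values in $M$ is a cocycle
$\tilde x_v\colon G_v\to E'[p]$ which satisfies
$\widehat\phi\tilde x_v=x|_{G_v}$ and has trivial class in $H^1(\Q_v,E')$.
Since $\widehat\phi$ is surjective on geometric points, the class of $x$
belongs to $\Sel_\phi(E/\Q)$ exactly when $x$ has a Kummer lift at every
place.

Let $x,y$ represent Selmer classes. Choose a cochain
$\tilde x\colon G_\Q\to E'[p]$ lifting $x$, Kummer lifts $\tilde x_v$, and a
two-cochain $\epsilon$ with values in $\overline\Q^\times$ such that
$d\epsilon=d\tilde x\smile y$. The pullback of the Cassels--Tate pairing on
$\Sha(E/\Q)$ is
\begin{equation}\label{eq:pairing}
 \Theta(x,y)=\sum_v\inv_v\bigl((\tilde x-\tilde x_v)\smile y-\epsilon\bigr).
\end{equation}
This is the Weil pairing definition \cite[Sec.~12.2]{PS}, applied to lifts
of $\tilde x$ and $\tilde x_v$ through $\phi$ to $E[p^2]$. The form $\Theta$
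is alternating \cite{CasIV}. As it factors through $\Sha(E/\Q)[p]$, every
subspace $U$ of the Selmer group satisfies
\begin{equation}\label{eq:rank}
 \dim_{\F_p}\Sha(E/\Q)[p]\ge\operatorname{rank}(\Theta|_U).
\end{equation}

\subsection{Families and their fibers}
Write $t=(a:b)$. A family has an equation $y^2=x^3+f(a,b)x+g(a,b)$, where
$f,g$ are integral binary forms of degrees $4e,6e$ with no common zero. We
regard $\Delta$ as a form of degree $12e$. A nonzero torsion section does not
meet the zero section, so its coordinates $x_P,y_P$ are forms too.

Near a singular fiber, $\cE$ is geometrically a Tate curve $\Gm/q^\Z$. A
subgroup of order $p$ is \emph{toric} there if it is the image of $\mu_p$. A
section of order $p$ generates the toric subgroup exactly when it avoids the
node.

\begin{lemma}\label{lem:balance}
Let $P\in\cE(\overline\Q(t))$ have prime order $p$. Then $p$ divides
$\ord_\theta\Delta$ for every $\theta\in\Sigma(P)$, and
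\[
 \sum_{\theta\in\Sigma(P)}\ord_\theta\Delta
 =p\sum_{\theta\notin\Sigma(P)}\ord_\theta\Delta .
\]
In particular $\Sigma(P)$ is nonempty, and $\langle P\rangle$ is toric at
some singular fiber.
\end{lemma}

\begin{proof}
The Tate parameter of $\cE/\langle P\rangle$ is $q^p$ where
$\langle P\rangle$ is toric, and is a $p$th root of $q$ at the points of
$\Sigma(P)$. In characteristic zero the isogeny is \'etale on N\'eron models.
The two Hodge bundles are therefore isomorphic, and the two discriminants
have the same degree. This gives the identity. The degree is positive because
$j$ has a pole.
\end{proof}

\begin{lemma}\label{lem:specialize}
Let $\cE$ be a family.
\begin{enumerate}
\item There is a finite set of primes $S_\cE$, containing $2$ and $3$, such
that for $\ell\notin S_\cE$ the form $\Delta$ is nonzero modulo $\ell$, and
the equation of every smooth fiber, with $a,b$ coprime integers, has smooth
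or nodal reduction at $\ell$. Suppose $P\in\cE(\Q(t))$ has prime order and
$L$ is an integral form vanishing on $\Sigma(P)$. After enlarging $S_\cE$,
the point $P$ has singular reduction at $\ell\notin S_\cE$ only if
$\ell\mid L(a,b)$.
\item Let $\theta=(\alpha:\beta)$ be a singular fiber, and fix finitely many
torsion sections. Let $F$ be a number field over which these sections,
$\alpha$, $\beta$ and $\sqrt{6g(\alpha,\beta)}$ are defined. For all but
finitely many primes $\mathfrak q$ of $F$ of degree one, every smooth fiber
with integral $(a,b)\equiv(\alpha,\beta)\pmod{\mathfrak q}$ has split
multiplicative reduction at $\mathfrak q$. Each of the sections has singular
reduction there exactly when it passes through the node at $\theta$.
\item If the fiber at $\theta\in\PP^1(\Q)$ is split multiplicative, then for
any prime $\ell$ the curve $E_t$ has multiplicative reduction at $\ell$
whenever $t\ne\theta$ is close enough to $\theta$ in $\PP^1(\Q_\ell)$.
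\end{enumerate}
\end{lemma}

\begin{proof}
The forms $f,g$ have no common zero, and $L$ vanishes at the common zeros of
$y_P$ and $3x_P^2+f$. By the Nullstellensatz both statements persist modulo
almost all primes, which proves (1). A nodal cubic $y^2=(x-w)^2(x+2w)$ is
split when $3w$, or equivalently $6g=12w^3$, is a square. Reducing the fiber
at $\theta$ together with its marked points gives (2). In (3), the invariant
$j(E_t)$ is nonintegral near $\theta$, and $-c_4/c_6$ is a square in
$\Q_\ell$ by continuity. Hence $E_t$ is a Tate curve over $\Q_\ell$
\cite[Theorem~V.5.3]{Sil}.
\end{proof}

\subsection{Prime values and thin sets}
We need the following consequence of \cite[Theorem~1.4 and
Corollary~1.6]{FT}. The passage from the weighted asymptotic formula to this
lower bound is written out in \cite[Sec.~2.3]{WZ}.

\begin{theorem}[Frei--Tinkov\'a]\label{thm:FT}
Let $H/\Q$ be a finite Galois extension whose maximal abelian subextension
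$H^{\rm ab}$ lies in $\Q(\zeta_N)$, with $N$ minimal. Let $C_1,\ldots,C_k$ be
conjugacy classes in $\Gal(H/\Q)$. Let
$\psi_1,\ldots,\psi_k\colon\Z^2\to\Z$ be affine forms whose linear parts are
pairwise nonproportional and are positive on a closed rectangle
$\Omega\subset(-1,1)^2$ of positive area. Assume that
\begin{enumerate}
\item no prime divides every value of $\psi_1\cdots\psi_k$;
\item for some $m\in\Z^2$, each $\psi_s(m)$ is prime to $N$, and
$\zeta_N\mapsto\zeta_N^{\psi_s(m)}$ agrees with $C_s$ on $H^{\rm ab}$.
\end{enumerate}
Then for large $Y$ there are $\gg Y^2/(\log Y)^k$ points
$m\in\Z^2\cap Y\Omega$ at which the $\psi_s(m)$ are distinct primes,
unramified in $H$, with Frobenius classes $C_s$.
\end{theorem}

A thin subset of $\PP^1(\Q)$ contains $O(Y)$ points of height at most $Y$,
and $O(Y^{1/2})$ integers of absolute value at most $Y$
\cite[Sec.~9.7]{Ser}.

\section{Descent by an isogeny with constant kernel}\label{sec:descent}

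In this section $E/\Q$ has a rational point $P$ of order $p$, and $\phi$ has
kernel $\langle P\rangle$. The point $P$ identifies $M$ with $\Z/p\Z$ and
$M'$ with $\mu_p$. Choose $R\in E'[p]$ with $\widehat\phi R=P$. The cocycle
$\tau(\sigma)=\sigma R-R$ represents the class of \eqref{eq:extension} in
$H^1(\Q,\mu_p)=\Q^\times/\Q^{\times p}$, and we also write $\tau$ for this
class. A cochain on $G_\ell$ is \emph{unramified} if it is inflated from
$\Gal(\Q_\ell^{\rm ur}/\Q_\ell)$.

\begin{lemma}\label{lem:local}
Suppose that $E$ is semistable at $\ell\ne p$ and that $P$ has nonsingular
reduction there. Then $E'[p]$ is unramified at $\ell$, and every unramified
character $G_\ell\to\Z/p\Z$ has an unramified Kummer lift. If the reduction
is split multiplicative, then every character has a Kummer lift and
$\tau\in\Q_\ell^{\times p}$.
\end{lemma}

\begin{proof}
At good reduction, lift the value of the character on Frobenius to $E'[p]$.
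This defines an unramified cocycle, and such a cocycle has trivial class in
$H^1(\Q_\ell,E')$.

At multiplicative reduction, write $E=\Gm/q^\Z$ over $\Q_\ell^{\rm ur}$. The
hypothesis says that $P\in\mu_p$. Thus $E'=\Gm/q^{p\Z}$, and $\widehat\phi$
is induced by the identity of $\Gm$. The group $E'[p]$ is generated by
$\mu_p$ and $q$, so it is unramified. Its points of nonsingular reduction
form a $G_\ell$-stable subgroup, the image of $\mu_p$, which $\widehat\phi$
maps isomorphically onto $\langle P\rangle$. We obtain a section $s$ of
\eqref{eq:extension} over $\Q_\ell$. In particular $\tau$ is locally trivial.

If $x$ is unramified, then $sx$ is an unramified cocycle with values in the
group $E'_0(\Q_\ell^{\rm ur})$ of points with nonsingular reduction. It is a
coboundary there by Lang's theorem and Hensel's lemma. If the reduction is
split, the uniformization is defined over $\Q_\ell$, and $sx$ is a coboundary
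in $\Gm$ for every $x$ by Hilbert's Theorem~90.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $x,y\colon G_\Q\to\Z/p\Z$ be characters, and let $h$ be a cochain with
values in $\Z/p\Z$ and $dh=x\smile y$. Let $V_0,V_1$ be disjoint finite sets
of places with the following properties.
\begin{enumerate}
\item The set $V_0$ contains $\infty$, $p$, the primes of additive reduction
and the primes at which $P$ has singular reduction. Both $x$ and $y$ vanish
on $G_v$ for $v\in V_0$.
\item For $v\in V_1$ the reduction is split multiplicative, and at least one
of $x,y$ vanishes on $G_v$.
\item The cochains $x,y,h$ are unramified outside $V_0\cup V_1$.
\end{enumerate}
Then $x,y\in\Sel_\phi(E/\Q)$, the restriction of $h$ to $G_v$ is a character
for $v\in V_0$, and
\begin{equation}\label{eq:formula}
 \Theta(x,y)=\sum_{v\in V_0}\inv_v(\tau\smile h).
\end{equation}
\end{proposition}

\begin{proof}
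Zero is a Kummer lift of both characters at the places of $V_0$.
Lemma~\ref{lem:local} provides Kummer lifts elsewhere, so $x$ and $y$ are
Selmer classes.

Take $\tilde x(\sigma)=x(\sigma)R$. Then $d\tilde x=\tau\smile x$. Since
$d(\tau\smile h)=-\tau\smile x\smile y$, we may take
$\epsilon=-\tau\smile h$. Writing $\tilde x_v=\tilde x+u_v$, where $u_v$ has
values in $\mu_p$, turns \eqref{eq:pairing} into
\[
 \Theta(x,y)=\sum_v\inv_v(\tau\smile h-u_v\smile y).
\]

Let $v\in V_0\cup V_1$. One of $x,y$ vanishes on $G_v$, so $h|_{G_v}$ is a
character. If $x$ vanishes we choose $\tilde x_v=0$, and then $u_v=0$.
Otherwise $y$ vanishes. In either case the term at $v$ is
$\inv_v(\tau\smile h)$. For $v\in V_1$ it is zero, because $\tau$ is a local
coboundary by Lemma~\ref{lem:local}.

At any other place choose $\tilde x_v$ unramified. The cocycle $\tau$ is
unramified because $E'[p]$ is. The local two-cocycle is then inflated from
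$\Gal(\Q_v^{\rm ur}/\Q_v)\simeq\widehat\Z$, and $H^2(\widehat\Z,\mu_p)=0$.
\end{proof}

The last step does not distinguish good primes from multiplicative primes at
which $P$ avoids the node. There may be any number of the latter.

\section{Fixed characters and their governing extension}\label{sec:group}

\subsection{The extension class in the family}
Assume the hypotheses of Theorem~\ref{thm:realization}. Let
$L_1,\ldots,L_k$ be primitive integral linear forms defining the points of
$\Sigma(P)$, ordered so that $p^2\nmid\ord\Delta$ at the zero of $L_1$.

The sequence \eqref{eq:extension} over $\Q(t)$ has a class in
$\Q(t)^\times/\Q(t)^{\times p}$. Its order at $\theta$ is divisible by $p$
exactly when $\cE'[p]$ is unramified at $\theta$. This holds outside
$\Sigma(P)$. At $\theta\in\Sigma(P)$ the Tate parameter of $\cE'$ has order
$\frac1p\ord_\theta\Delta$, so $\cE'[p]$ is ramified at the zero of $L_1$.
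After specializing, we have for all but finitely many $t=(a:b)$
\begin{equation}\label{eq:tau}
 \tau(E_t)=c_0\prod_{s=1}^kL_s(a,b)^{e_s}
 \quad\text{in }\Q^\times/\Q^{\times p},
\end{equation}
where $c_0\in\Q^\times$ is fixed, $p\mid\sum_se_s$ and $p\nmid e_1$. In
particular $k\ge2$.

Let $S$ be a finite set of primes containing $p$, the primes up to $k$, the
primes occurring in $c_0$ or in the local conditions, and the set $S_\cE$ of
Lemma~\ref{lem:specialize}(1) for $L=L_1\cdots L_k$.

\subsection{The characters}
\begin{lemma}\label{lem:characters}
There are distinct primes $q_1,\ldots,q_n\notin S$, nonzero pairs
$(a_i,b_i)\in\F_{q_i}^2$ and nonzero characters
$x_i\colon\Gal(\Q(\zeta_{q_i})/\Q)\to\Z/p\Z$ with the following properties.
\begin{enumerate}
\item The character $x_i$ vanishes on $G_v$ for $v\in S\cup\{\infty\}$ and
for $v=q_j$, $j\ne i$.
\item The elements $L_s(a_i,b_i)$, $-1$ and the primes of $S$ are nonzero
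$p$th powers in $\F_{q_i}$.
\item Every smooth fiber with $(a,b)\equiv(a_i,b_i)\pmod{q_i}$ has split
multiplicative reduction at $q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balance} there is a singular fiber
$(\alpha:\beta)\notin\Sigma(P)$. The numbers $L_s(\alpha,\beta)$ are nonzero.
Take a Galois number field $F$ as in Lemma~\ref{lem:specialize}(2) which also
contains $\zeta_p$ and $p$th roots of $-1$, of the $L_s(\alpha,\beta)$ and of
the primes of $S$. Choose the $q_i$ in turn, large and split completely in
\[
 F\bigl(\zeta_{q_j},\,q_j^{1/p}:j<i\bigr).
\]
Let $(a_i,b_i)$ be the reduction of $(\alpha,\beta)$ at a prime of $F$ above
$q_i$. This gives (2) and (3). Since $q_i\equiv1\pmod p$, a nonzero character
$x_i$ exists. It vanishes on $G_\ell$, for $\ell\ne q_i$, when $\ell$ is a
$p$th power modulo $q_i$, and on $G_\infty$ when $-1$ is. For $j<i$ the prime
$q_j$ is a $p$th power modulo $q_i$, and $q_i\equiv1\pmod{q_j}$. This
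proves (1).
\end{proof}

The $x_i$ are independent, as their conductors are distinct primes.

\subsection{The governing extension}
Put $Z=\F_p^{\binom n2}$, with coordinates $z_{ij}$ for $i<j$. Let $\Gamma$
be the set $\F_p^n\times Z$ with the product
\[
 (w,z)(w',z')=\bigl(w+w',\,z+z'+(w_iw'_j)_{i<j}\bigr).
\]
The next lemma is the counterpart for Dirichlet characters of
\cite[Lemma~6.1]{WZ}.

\begin{lemma}\label{lem:group}
For $i<j$ there are cochains $h_{ij}\colon G_\Q\to\Z/p\Z$, unramified at
every prime other than $q_1,\ldots,q_n$, with $dh_{ij}=x_i\smile x_j$. The
map $((x_i),(-h_{ij}))$ is a surjective homomorphism $G_\Q\to\Gamma$. If $H$
is the field it cuts out, then $H^{\rm ab}$ is the field cut out by the
$x_i$.
\end{lemma}

\begin{proof}
At $\infty$, $q_i$ and $q_j$ one of $x_i,x_j$ vanishes, and at the other
places both are unramified. Thus $x_i\smile x_j$ is locally trivial
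everywhere. Its restriction to $\Q(\zeta_p)$ vanishes by the Hasse principle
for the Brauer group. That field has degree prime to $p$, so the class
vanishes in $H^2(\Q,\Z/p\Z)$. Choose a primitive $h_{ij}$.

It is ramified at finitely many primes. Let $\ell$ be one of them, different
from $q_1,\ldots,q_n$. On $G_\ell$ the cocycle $x_i\smile x_j$ has an
unramified primitive $h'$, and $h_{ij}-h'$ is a character of $G_\ell$. By
class field theory it agrees on inertia with a global character
$G_\Q\to\Z/p\Z$ of $\ell$-power conductor. Subtracting that character from
$h_{ij}$ removes the ramification at $\ell$ and adds none at any other prime.

The identity
$h_{ij}(\sigma\sigma')=h_{ij}(\sigma)+h_{ij}(\sigma')-x_i(\sigma)x_j(\sigma')$
shows that the map is a homomorphism. Its image surjects onto $\F_p^n$. The
commutator of elements above the $i$th and $j$th basis vectors is the $ij$
basis vector of $Z$. Hence the image is $\Gamma$, and $[\Gamma,\Gamma]=Z$.
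\end{proof}

\section{Realizing the matrix and counting parameters}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
By weak approximation choose coprime integers $a_0,b_0$ such that
$(a_0:b_0)$ satisfies the local conditions and $\Delta(a_0,b_0)\ne0$. Let
$d_s$ be the product of the sign of $L_s(a_0,b_0)$ and its largest positive
divisor supported on $S$. Put
\[
 W=q_1\cdots q_n\prod_{\ell\in S}\ell^{\,\nu}.
\]
We take $\nu$ so large that every $d_s$ divides $W$, and that any pair
congruent to $(a_0,b_0)$ modulo $\ell^\nu$ for all $\ell\in S$ satisfies the
local conditions and
\begin{equation}\label{eq:close}
 L_s(a,b)/L_s(a_0,b_0)\in\Z_\ell^{\times p}
 \qquad(\ell\in S,\ 1\le s\le k).
\end{equation}
Choose $(a^*,b^*)$ congruent to $(a_0,b_0)$ modulo each $\ell^\nu$ and to
$(a_i,b_i)$ modulo each $q_i$. For $m\in\Z^2$ set
\[
 (a,b)=(a^*,b^*)+Wm,\qquad \psi_s(m)=L_s(a,b)/d_s .
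\]

Fix $z\in Z$. We apply Theorem~\ref{thm:FT} to the field $H$ of
Lemma~\ref{lem:group}, with $C_1=\{(0,z)\}$ and $C_s=\{1\}$ for $s>1$. These
are conjugacy classes because $Z$ is central. The $\psi_s$ are integral, and
their linear parts are pairwise nonproportional. The linear parts are
positive on a small rectangle $\Omega$ around a small positive multiple of
$(a_0,b_0)$. Every $\psi_s(m)$ is a unit at the primes of $S$ by
\eqref{eq:close}, and a nonzero $p$th power modulo each $q_i$ by
Lemma~\ref{lem:characters}(2). At a prime $\ell\nmid W$ the forms $L_s$
exclude at most $k$ of the $\ell+1$ points of $\PP^1(\F_\ell)$, and $\ell>k$.
This verifies condition (1). The field $H^{\rm ab}$ has conductor
$q_1\cdots q_n$, and all $C_s$ are trivial on it. So are the Artin symbols of
integers that are nonzero $p$th powers modulo every $q_i$, which verifies
condition (2).

We obtain $\gg Y^2/(\log Y)^k$ pairs $(a,b)$ of size $O(Y)$ for which the
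$\ell_s=\psi_s(m)$ are distinct primes with Frobenius classes $C_s$. These
pairs are coprime. Indeed they are primitive at $S$, and a common prime
factor outside $S$ would divide both $\ell_1$ and $\ell_2$. Discard the
finitely many $t$ for which $E_t$ is singular or \eqref{eq:tau} fails.

By Lemma~\ref{lem:specialize}(1), the curve $E_t$ is semistable outside $S$,
and $P$ has nonsingular reduction outside $S\cup\{\ell_1,\ldots,\ell_k\}$.
Put
\[
 V_0=S\cup\{\infty,\ell_1,\ldots,\ell_k\},\qquad V_1=\{q_1,\ldots,q_n\}.
\]
Every $x_i$ vanishes at the places of $V_0$, so it is a Selmer class by
Lemmas~\ref{lem:local} and~\ref{lem:characters}. For $i<j$ the triple
$(x_i,x_j,h_{ij})$ satisfies the hypotheses of
Proposition~\ref{prop:formula}.

By \eqref{eq:tau} and \eqref{eq:close}, the class of $\tau$ in
$\Q_\ell^\times/\Q_\ell^{\times p}$ for $\ell\in S$ is independent of $m$ and
$z$. The same holds at $\infty$, since $L_s(a,b)$ has the sign of $d_s$. The
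places of $S\cup\{\infty\}$ therefore contribute a constant $B^0_{ij}$ to
\eqref{eq:formula}. At $\ell_s$ the class $\tau$ has valuation $e_s$ modulo
$p$, and $h_{ij}$ is an unramified character. Its value on Frobenius is
$-z_{ij}$ for $s=1$ and zero for $s>1$. Local reciprocity now gives
\[
 \Theta_t(x_i,x_j)=B^0_{ij}+\eta\,e_1z_{ij}\qquad(i<j),
\]
where the sign $\eta$ depends only on conventions. As $e_1$ is invertible
modulo $p$, one choice of $z$ makes these entries equal to $B_{ij}$. Both
matrices are alternating, so they coincide. Replacing $Y$ by a small constant
multiple gives the stated count.
\end{proof}

\section{Points of composite order}\label{sec:composite}

The following theorem needs no hypothesis on the fields of definition of the
singular fibers.

\begin{theorem}\label{thm:composite}
Let $\cE$ be a family, and let $\phi\colon\cE\to\cE'$ be an isogeny of prime
degree $p$ over $\Q(t)$ with kernel $M$. Assume one of the following.
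\begin{enumerate}
\item[(a)] The kernel $M$ is $\Z/p\Z$ or $\mu_p$, and \eqref{eq:extension}
has a section $s_0$ over $\Q(t)$.
\item[(b)] The kernel $M$ is $\Z/p\Z$, and $\cE(\Q(t))$ has a point $P'$ of
prime order $p'\ne p$.
\end{enumerate}
Then for any $r$ and any local conditions, the set of $t$ which satisfy the
conditions and $\dim_{\F_p}\Sha(E_t/\Q)[p]\ge r$ is not thin.
\end{theorem}

\subsection{Sieving the discriminant}
Put $D=\deg\Delta$. Fix a finite set of primes $S\supseteq S_\cE$ containing
the primes up to $2D$, those in the local conditions, $p$, and $p'$ in
case (b).

\begin{lemma}\label{lem:sieve}
There is a constant $c$, depending only on $D$, with the following property.
Let $Q$ be a finite set of primes, and impose local conditions at $S\cup Q$.
The $t$ satisfying them for which $E_t$ has at most $c$ bad primes outside
$S\cup Q$ form a set which is not thin.
\end{lemma}

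\begin{proof}
Choose a coprime pair $(a_0,b_0)$ and a modulus $W$, whose set of prime
divisors is $S\cup Q$, such that all pairs congruent to $(a_0,b_0)$ modulo
$W$ satisfy the conditions. Complete $(a_0,b_0)$ to a basis of $\Z^2$ by
$(a',b')$, and put $(a,b)=(a_0,b_0)+mW(a',b')$ for $m\in\Z$. For
$\ell\nmid W$, distinct residues of $m$ give distinct points of
$\PP^1(\F_\ell)$. Thus $\Delta(a,b)$, as a polynomial in $m$, has at most
$D<\ell/2$ roots modulo $\ell$.

The fundamental lemma of the sieve \cite[Theorem~2.5]{HR} provides $u=u(D)$
such that $\gg Y/(\log Y)^D$ positive integers $m\le Y$ give a value with no
prime factor $\ell<Y^{1/u}$, $\ell\nmid W$. For large $Y$ such a value has at
most $Du+1$ prime factors outside $S\cup Q$. Since $t$ is a M\"obius
transform of $m$, a thin set accounts for only $O(Y^{1/2})$ of these
integers.
\end{proof}

For a prime $q\equiv1\pmod p$ define $\xi_q\in H^1(\Q,M)$ to be a character
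of order $p$ and conductor $q$ if $M=\Z/p\Z$, and the Kummer class of $q$
otherwise. It is ramified at $q$ and unramified at the primes not dividing
$pq$. In both cases of the theorem we will choose a set
\[
 Q=\{q_1,\ldots,q_n,q'_1,\ldots,q'_n\}
\]
of $2n$ such primes outside $S$. Let $U$ be the span of the $\xi_q$ for
$q\in Q$. For $t$ as in Lemma~\ref{lem:sieve}, let $S_t$ be the union of $S$
and the bad primes outside $Q$. Let $U_t\subseteq U$ consist of the classes
which vanish at $\infty$ and at all primes of $S_t$. Each of these places
imposes at most one linear condition on $U$, except that $p$ may impose two.
Hence
\begin{equation}\label{eq:codim}
 \dim U=2n,\qquad \dim U/U_t\le c_1:=|S|+c+2 .
\end{equation}
The constant $c_1$ does not depend on $n$.

\subsection{A split extension}
\begin{proof}[Proof of Theorem~\ref{thm:composite} in case (a)]
All points of $\cE'[p]$ are defined over $\Q(\zeta_p)(t)$. Let $C_0=s_0(M)$,
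and let $C_1$ be a subgroup of order $p$ different from $C_0$ and $M'$. By
Lemma~\ref{lem:balance} for $\cE'$, there are singular fibers
$\theta_0,\theta_1$ at which $C_0,C_1$ respectively are toric. Take a Galois
number field $F\ni\zeta_p$ as in Lemma~\ref{lem:specialize}(2) for both
fibers. Choose large primes $q_1,\ldots,q_n$ split completely in $F$. By
their ramification, the classes $\xi_{q_i}$ remain independent over $F$.
Chebotarev's theorem therefore gives large primes $q'_j$, split completely in
$F$, such that $\xi_{q_i}$ is nonzero at $q'_j$ exactly when $i=j$.

Impose congruences making $t$ reduce to $\theta_0$ at each $q_i$ and to
$\theta_1$ at each $q'_j$, and take $t$ as in Lemma~\ref{lem:sieve}. At these
primes $E'_t$ is a Tate curve. Its toric subgroup of order $p$ is $C_0$ at
$q_i$. At $q'_j$ it is the image of a local section $s_j\ne s_0$ of
\eqref{eq:extension}.

Let $x$ represent a class in $U_t$. The cocycle $s_0x$ is a Kummer lift at
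$\infty$ and on $S_t$, where its class vanishes, and at the remaining good
primes, where it is unramified. By Hilbert's Theorem~90 it is also a Kummer
lift at $q_i$, while $s_jx$ is one at $q'_j$. Thus
$U_t\subseteq\Sel_\phi(E_t/\Q)$. Taking $\tilde x=s_0x$ and $\epsilon=0$ in
\eqref{eq:pairing} shows that the pairing on $U_t$ is the restriction of the
bilinear form
\[
 \lambda(x,y)=\sum_{j=1}^n\inv_{q'_j}\bigl((s_0-s_j)x\smile y\bigr)
 \qquad(x,y\in U).
\]

In $\lambda(\xi_{q_i},\xi_{q'_j})$ only the term at $q'_j$ can be nonzero,
since both classes are unramified at the other $q'_l$. The map $s_0-s_j$ is a
local isomorphism $M\to M'$. Under local duality the unramified lines in the
two-dimensional spaces $H^1(\Q_{q'_j},M')$ and $H^1(\Q_{q'_j},M)$ are exact
annihilators of each other. As $\xi_{q'_j}$ is ramified, the term is nonzero
exactly when $i=j$. So $\lambda$ has rank at least $n$. By \eqref{eq:rank}
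and \eqref{eq:codim} we get $\dim\Sha(E_t/\Q)[p]\ge n-2c_1$. Take
$n=r+2c_1$.
\end{proof}

\subsection{Two isogenies of coprime degree}
\begin{proof}[Proof of Theorem~\ref{thm:composite} in case (b)]
The family defines a nonconstant, hence surjective, morphism
$\PP^1\to X_0(pp')$. The four cusps of $X_0(pp')$ correspond to the four ways
in which $M$ and $\langle P'\rangle$ can be toric or not. Choose singular
fibers $\theta_0,\theta_1$ such that $M$ is toric at both, while
$\langle P'\rangle$ is toric at $\theta_0$ only. Take a Galois number field
$F\ni\zeta_{pp'}$ as in Lemma~\ref{lem:specialize}(2) for both. Choose large
primes $q_i$ split completely in $F$, and characters $\chi_i$ of order $p'$
and conductor $q_i$. By Chebotarev's theorem choose large primes $q'_j$,
split completely in $F$, with
\begin{equation}\label{eq:diagonal}
 \chi_i(q'_j)\ne0\quad\Longleftrightarrow\quad i=j .
\end{equation}
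Make $t$ reduce to $\theta_0$ at the $q_i$ and to $\theta_1$ at the $q'_j$,
and apply Lemma~\ref{lem:sieve}.

Consider an isogeny of prime degree on a Tate curve. If its kernel is toric,
every local class satisfies the Selmer condition, by Hilbert's Theorem~90.
Otherwise the isogeny is induced by the identity of $\Gm$. It is then
surjective on local points, and only the zero class satisfies the condition.
In particular $U_t\subseteq\Sel_\phi(E_t/\Q)$.

Let $\psi$ be the isogeny with kernel $\langle P'\rangle$. Characters in its
Selmer group are unramified outside $S_t\cup Q$ and vanish at every $q'_j$.
Those which are also unramified on $S_t$ form a subspace of codimension at
most $|S_t|+1$. They are combinations of the $\chi_i$, and so are zero by
\eqref{eq:diagonal}. Dually, the classes of $\Q^\times/\Q^{\times p'}$ in the
Selmer group of $\widehat\psi$ are supported on $S_t\cup Q$ and are trivial
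at every $q_i$. Those represented by products of the $q'_j$ form a subspace
of codimension at most $|S_t|+1$, which is zero by \eqref{eq:diagonal}.
Consequently $\operatorname{rank}E_t(\Q)\le2c_1$.

The kernel of $\Sel_\phi(E_t/\Q)\to\Sha(E_t/\Q)[p]$ is a quotient of
$E'_t(\Q)/pE'_t(\Q)$, so it has dimension at most $2c_1+2$. It follows that
$\dim\Sha(E_t/\Q)[p]\ge2n-3c_1-2$, which is at least $r$ for large $n$.
\end{proof}

\begin{corollary}\label{cor:composite}
Suppose that $\cE(\Q(t))$ has a point of composite order $N$. Then the
conclusion of Theorem~\ref{thm:composite} holds for every prime $p\mid N$.
\end{corollary}

\begin{proof}
If $N$ is not a power of $p$, case (b) applies. Otherwise take a point $P$ of
order $p^2$, and let $\phi$ have kernel $\langle pP\rangle$. The rational
point $\phi P$ has order $p$, and $\widehat\phi$ maps it to $pP$. This splits
\eqref{eq:extension}, so case (a) applies.
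\end{proof}

\section{The fifteen torsion groups}\label{sec:fifteen}

\begin{lemma}\label{lem:families}
For each $T$ in Mazur's list there is a family $\cE$ with
$\cE(\Q(t))_{\rm tors}\simeq T$ and a split multiplicative fiber over a
rational point, such that the following hold.
\begin{enumerate}
\item If $T$ has prime exponent $p$, then $\cE$ satisfies the hypotheses of
Theorem~\ref{thm:realization}.
\item If $T$ is trivial, then $\cE$ satisfies hypothesis (a) of
Theorem~\ref{thm:composite} with $p=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For six of the groups we use the following equations. The discriminants are
given up to a constant factor, and the last column is $\ord_\infty\Delta$.
{\small
\[
\begin{array}{c|l|l|c}
 T&\text{equation}&\Delta&\infty\\ \hline
 \Z/2\Z&y^2=x^3+(t^2+2)x^2+(t^3-t)x&(t^3-t)^2(t^4-4t^3+4t^2+4t+4)&2\\
 (\Z/2\Z)^2&y^2=x(x+t+1)(x+t^2-t)&(t^3-t)^2(t^2-2t-1)^2&2\\
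 \Z/3\Z&y^2+(t+1)xy+(t^2-t)y=x^3&(t^2-t)^3(t^3-24t^2+30t+1)&3\\
 \Z/4\Z&y^2+(t+1)xy+(t^2+t)y=x^3+tx^2&t^4(t+1)^2(t^2-14t+1)&4\\
 \Z/5\Z&y^2+(1-t)xy-ty=x^3-tx^2&t^5(t^2-11t-1)&5\\
 \Z/7\Z&y^2+(1+t-t^2)xy+(t^2-t^3)y&(t^2-t)^7(t^3-8t^2+5t+1)&7\\
 &\qquad=x^3+(t^2-t^3)x^2&&
\end{array}
\]}
All singular fibers are nodal, and the displayed factors of each discriminant
are separable and coprime. The fiber at $\infty$ in the first row is split,
as is the fiber at $0$ in the others. The point $P=(0,0)$ has order equal to
the exponent of $T$.

There is no further torsion. Indeed, suppose that $P_0$ has prime power order
$\ell^a$. The group $\langle P_0\rangle$ injects into the component group at
any point of the nonempty set $\Sigma(\ell^{a-1}P_0)$, so $\ell^a$ divides
$\ord\Delta$ there. Full two-torsion makes every order even, and full
$\ell$-torsion for odd $\ell$ is excluded by the Weil pairing.

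In the first two rows $\Sigma(P)=\{0,\pm1,\infty\}$. By
Lemma~\ref{lem:balance} it is $\{0,1,\infty\}$ for $p=3,7$, and
$\{0,\infty\}$ for $p=5$. At all these points $\ord\Delta=p$, which
proves (1).

For the other nontrivial groups take the universal curve over the modular
curve classifying embeddings of $T$, which is $\PP^1$ over $\Q$ \cite{Kub}.
In residue characteristic zero, a curve with an additive fiber has at most
four torsion sections. As $|T|\ge6$, the universal curve is a family. Its
torsion is exactly $T$, since otherwise only finitely many $j$-invariants
over $\Q$ would have torsion subgroup $T$, contrary to \cite{HS}. Let $N$ be
the exponent of $T$. The Tate curve $\Gm/q^{N\Z}$ over $\Q((q))$, with the
point $q$ and, for noncyclic $T$, the point $-1$, specializes to a rational
cusp with split fiber.

Finally let $\cE_0$ be the family for $\Z/9\Z$, with generator $P$. Put
$\cE_1=\cE_0/\langle3P\rangle$ and $\cE=\cE_0/\langle P\rangle$. As in
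Corollary~\ref{cor:composite}, we have $\cE_1[3]=\Z/3\Z\oplus\mu_3$, the
first summand being the kernel of $\cE_1\to\cE$. The dual isogeny
$\cE\to\cE_1$ has kernel $\mu_3$ and satisfies hypothesis (a). Isogenies
preserve semistability and split fibers, and $\cE$ has no torsion of order
prime to three. A rational point of order three on $\cE$ would lie outside
that kernel, and would give a cyclic $27$-isogeny on $\cE_0$. This is
impossible because $X_0(27)$ has genus one and $j$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cE$ as in Lemma~\ref{lem:families}. At each prime of $S_\cE$ require
$t$ to be close to the split rational fiber. By
Lemma~\ref{lem:specialize}(1) and (3), these local conditions make $E_t$
semistable.

The $t$ which satisfy them and have $\dim\Sha(E_t/\Q)[p]\ge r$ do not form a
thin set. If $T$ has prime exponent, this follows from
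Theorem~\ref{thm:realization} and \eqref{eq:rank}, with a nondegenerate
matrix $B$ of even size $n\ge r$. If the exponent is composite it is
Corollary~\ref{cor:composite}, and if $T$ is trivial it is
Theorem~\ref{thm:composite}.

By Mazur's theorem $E_t(\Q)_{\rm tors}$ is killed by $2520$. It is larger
than $T$ only when $t$ lifts to a rational point on an irreducible component
of $\cE[2520]$ of degree at least two over $\PP^1$. Such $t$ form a thin set.
Infinitely many parameters remain after it is removed, and they give
infinitely many $j$-invariants.

For $T=\Z/7\Z$ we have $k=3$ and $\deg\Delta=24$.
Theorem~\ref{thm:realization} gives $\gg_r Y^2/(\log Y)^3$ parameters of
height at most $Y$. The corresponding curves have height $O(Y^{24})$, and
each $j$-invariant comes from at most $24$ parameters. Their torsion is
exactly $\Z/7\Z$, as no larger group in Mazur's list contains it. Taking $Y$
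to be a small constant multiple of $X^{1/24}$ gives the count.
\end{proof}

\end{document}
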